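# Subquadratic Solvers for Combinatorial Laplacians in Every Dimension: Sublinear Separators Beyond Nested Dissection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give truly subquadratic algorithms for solving linear equations in the combinatorial Laplacians of well-shaped simplicial complexes in $\mathbb R^d$, for every fixed $d$. For $d\ge4$ and a polynomially conditioned system on $n$ simplexes, the solver uses $O(n^{2-1/(d^2+1)+\eta})$ bit operations for any $\eta>0$. It works in every degree and for any topology. Betti numbers can be computed in the same time.

These results follow from a theorem about general matrices. If, for some $\delta>0$, every $v$-vertex subgraph of the nonzero pattern has a separator of size $O(v^{1-\delta})$, then linear systems and rank take truly subquadratic time. With the current matrix multiplication exponent, Nested Dissection achieves this only for $\delta>1/9$. For smaller $\delta$, the best bound was the quadratic one that holds for all sparse matrices. Conversely, we show that every subgraph-closed class of patterns without such separators is as hard as general sparse systems, under non-uniform reductions. Our main tool is a block version of $p$-adic lifting, which approximately solves a real system using batched multiplications at logarithmic precision.

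## 1 Introduction

An oriented simplicial complex $\mathcal K$ has boundary operators $\partial_k$, which map each $k$-simplex to a signed sum of its $(k-1)$-faces. Given diagonal matrices $W_k$ of positive weights, the $k$-Laplacian of $\mathcal K$ is
$$L_k=\partial_k^\top W_{k-1}\partial_k+\partial_{k+1}W_{k+1}\partial_{k+1}^\top .$$
The dimension of its kernel is the $k$th Betti number, and $L_0$ is the graph Laplacian.

Systems in $L_0$ can be solved in nearly-linear time [ST14]. Cohen, Fasy, Miller, Nayyeri, Peng, and Walkington [CFM+14] obtained a nearly-linear time solver for $L_1$ on complexes in $\mathbb R^3$ with a known collapsing sequence. It was extended to subcomplexes of these, with a polynomial dependence on the first Betti number [BMNW22, BN22]. Ding and Zhang [DZ23] replaced the topological assumptions by geometric ones. They solve $1$-Laplacian systems in time $\widetilde O(n^{8/5})$ on well-shaped complexes in $\mathbb R^3$ that admit a suitable division, called a hollowing.

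In $\mathbb R^4$, general complexes already capture all of sparse linear algebra. This holds both for solving $1$-Laplacian systems [DKPZ22] and for computing Betti numbers [EP14]. For sparse matrices the best known running time is quadratic. It is attained by Conjugate Gradient in exact arithmetic and by Wiedemann's algorithm over finite fields [Wie86]. Improving on [PV21, Nie22], Kelner [Kel26] recently attained it in bit complexity for polynomially conditioned real systems.

The standard way to exploit geometry is Nested Dissection [Geo73, LRT79, AY13]. With separators of size $O(n^{1-\delta})$, where $\delta\le 1/2$, it takes time about $n^{\omega(1-\delta)}$, where $\omega$ is the matrix multiplication exponent. Well-shaped complexes in $\mathbb R^d$ have $\delta=1/d$. Even with the recent bound $\omega\le9/4$ [Ope26], this is not subquadratic for any $d\ge9$. Unless $\omega=2$, the method stops helping in some finite dimension. This leads to the following question:

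> Does geometric structure help in *every* dimension? More generally, which nonzero patterns allow linear systems to be solved in truly subquadratic time?

We answer the first question affirmatively. We answer the second for all subgraph-closed classes of patterns, assuming that general sparse systems need quadratic time.

### 1.1 Our Results

A complex is *well-shaped in $\mathbb R^d$* if it is a subcomplex of a $d$-dimensional mesh whose simplexes have $O(1)$ aspect ratio. In the informal statements, all entries, weights, condition numbers and inverse errors are polynomially bounded. The algorithms are randomized, and $\eta>0$ is an arbitrary constant.

**Theorem 1.1 (Informal statement).** *Let $d\ge4$, and let $\mathcal K$ be a well-shaped complex in $\mathbb R^d$ with $n$ simplexes. For every $k\geq 1$, we can solve a system in $L_k$, compute the Hodge decomposition of a $k$-chain, and compute the Betti numbers of $\mathcal K$, in $O(n^{2-1/(d^2+1)+\eta})$ bit operations.*

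Theorem 1.1 needs no collapsing sequence, no hollowing and no bound on the Betti numbers. The embedding need not be given. In fact, we use only the nonzero pattern. Call a class of graphs *$\delta$-separable* if every $v$-vertex subgraph of a member has a balanced separator of size $O(v^{1-\delta})$.

**Theorem 1.2 (Informal statement).** *Let $0<\delta\le1/4$, and let $A$ be an $n\times n$ matrix whose nonzero pattern belongs to a $\delta$-separable class. We can approximate $A^\dagger b$, and compute the rank of $A$, in $O(n^{2-\delta^2/(1+\delta^2)+\eta})$ bit operations.*

The matrix may be nonsymmetric, indefinite or singular. To our knowledge, for $\delta\le1/9$ no truly subquadratic algorithm was known for either problem, even counting exact arithmetic operations. The explicit exponent uses recent bounds on rectangular matrix multiplication [Uzn26, AvdBZ26]. The classical bounds of [LR83, Cop97] already give an exponent below $2$ for every $\delta>0$.

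The separator assumption is also necessary, in the following sense.

**Theorem 1.3 (Informal statement).** *Let $\mathcal G$ be a subgraph-closed class that is not $\delta$-separable for any $\delta>0$. A truly subquadratic solver for systems with pattern in $\mathcal G$ gives a non-uniform truly subquadratic solver for all sparse systems, for infinitely many input sizes.*

Our results have three limitations. For $d\le8$, Nested Dissection with $\omega\le9/4$ is faster than Theorem 1.1. The hidden constants are those of fast matrix multiplication, so we make no practical claim. Finally, we do not determine the best exponent: we save about $\delta^2$, while our reduction gives evidence only against saving more than $4\delta$.

### 1.2 Motivations and Applications

Hodge decompositions and Betti numbers are basic tools of topological data analysis, where the data often lie in more than three dimensions. Theorem 1.1 shows that the hardness results of [EP14, DKPZ22] do not impose a quadratic barrier on well-shaped complexes in any fixed dimension.

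Ding and Zhang [DZ23] also ask which structures make linear equations easier to solve. Theorems 1.2 and 1.3 settle this, conditionally, for the structure carried by the nonzero pattern. The dividing line does not depend on $\omega$. The classes that are $\delta$-separable for some $\delta>0$ are exactly the classes of polynomial expansion [DN16].

**Organization of the Remaining Paper.** Section 2 gives background, and Section 3 states the main theorems formally. Section 4 outlines the solver and analyzes it from four lemmas, which are proved in Sections 5 and 6. Sections 7, 8 and 9 treat rank, combinatorial Laplacians and hardness.

## 2 Preliminaries

### 2.1 Background of Linear Algebra

We write $\|\cdot\|$ for the Euclidean and operator norms, $A^\dagger$ for the pseudo-inverse, and $A[F,C]$ for a submatrix. The condition number $\kappa(A)$ is the ratio of the largest to the smallest nonzero singular value. Bounds on entries refer to absolute values, and logarithms have base $2$. The notation $\widetilde O(\cdot)$ hides polylogarithmic factors, and $\widehat O(f)$ means $O(f^{1+\eta})$ for every fixed $\eta>0$. We assume throughout that the input is larger than a suitable constant.

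For a partition $F\cup C$ of the indices with $H[F,F]$ nonsingular, the Schur complement is
$$\mathrm{Sc}[H]_C=H[C,C]-H[C,F]\,H[F,F]^{-1}H[F,C].$$
It is nonsingular exactly when $H$ is, and then its inverse is $H^{-1}[C,C]$.

**Rectangular Matrix Multiplication.** Let $\omega(a,b,c)$ be the exponent of multiplying an $n^a\times n^b$ matrix by an $n^b\times n^c$ matrix over $\mathbb Q$. It is symmetric in its arguments. For $t\ge1$, let
$$\phi(t)=\omega(1,1,t)-(t+1).$$
Thus applying a dense $r\times r$ matrix to $r^t$ vectors costs about $r^{1+\phi(t)}$ operations per vector.

**Theorem 2.1.**
1. *[Cop97] $\omega(1/4,1,1)=2$.*
2. *[LR83] $\phi(t)\to0$ as $t\to\infty$.*
3. *[Uzn26, AvdBZ26] $\phi(t)\le 1/(4t)$ for all $t\geq 1$.*

Each bound is realized by applying a fixed bilinear algorithm with rational coefficients recursively to depth $O(\log n)$. This lengthens the numbers by $O(\log n)$ bits. So on integer matrices with $B\ge\log n$ bits per entry, each operation costs $\widetilde O(B)$ bit operations.

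### 2.2 Background of Lattices

For a full-rank lattice $\Lambda\subset\mathbb R^s$, let $\lambda_i(\Lambda)$ be the smallest radius of a ball about $0$ containing $i$ linearly independent lattice vectors. The dual lattice $\Lambda^*$ consists of the vectors that have integer inner product with every vector of $\Lambda$.

**Theorem 2.2 (Transference [Ban93]).** *$\lambda_s(\Lambda)\,\lambda_1(\Lambda^*)\le s$.*

**Theorem 2.3 (Lattice reduction [NSV11]).** *There is an integer constant $\alpha$ with the following property. Given a basis of a full-rank lattice $\Gamma\subseteq\mathbb Z^s$ with $\ell$-bit entries, we can compute in $\widehat O(s^5\ell)$ bit operations a basis whose $i$th vector has length at most $\alpha^s\lambda_i(\Gamma)$, for all $i$.*

### 2.3 Background of Separators and Topology

The *graph* of an $n\times n$ matrix $A$ has vertex set $\{1,\dots,n\}$. Distinct vertices $i,j$ are adjacent if $A[i,j]\ne0$ or $A[j,i]\ne0$. A *separator* of a $v$-vertex graph is a vertex set whose removal leaves components with at most $5v/6$ vertices each. The constant $5/6$ is immaterial.

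**Definition 2.4.** A graph is *$(\delta,c)$-separable* if every subgraph with $v$ vertices has a separator of size at most $cv^{1-\delta}$. A class is *$\delta$-separable* if its members are $(\delta,c)$-separable for a common $c$.

In such a graph, every $v$-vertex subgraph has $O(v)$ edges [LRT79]. By separating recursively, it also has treewidth $O(v^{1-\delta})$. The next theorem follows from the approximate tree decomposition of [BPS21] by taking a central bag.

**Theorem 2.5 ([BPS21]).** *Given a graph with $v$ vertices, $m$ edges and treewidth $\tau\geq1$, we can find a separator of size $O(\tau\log^3v)$ in time $\widehat O(m+v)$, with high probability.*

The *aspect ratio* of a $d$-simplex is the radius of its smallest enclosing ball divided by the radius of its largest inscribed ball. A complex $\mathcal K$ is *well-shaped in $\mathbb R^d$* if it is a subcomplex of a pure $d$-complex that is linearly embedded in $\mathbb R^d$ and whose $d$-simplexes have $O(1)$ aspect ratio. Let $G_{\mathcal K}$ be the graph whose vertices are the simplexes of $\mathcal K$, where two simplexes are adjacent if they intersect.

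**Lemma 2.6.** *For fixed $d\geq 2$, the graphs $G_{\mathcal K}$ of well-shaped complexes in $\mathbb R^d$ form a $(1/d)$-separable class.*

*Proof.* Assign to each simplex of $\mathcal K$ an ambient $d$-simplex containing it. Each $d$-simplex is used at most $2^{d+1}$ times, and $G_{\mathcal K}$ is a subgraph of the intersection graph of the assigned simplexes.

Suppose a $d$-simplex of diameter at least $\rho$ meets a ball of radius $\rho$. Shrinking the simplex towards a common point shows that it occupies volume $\Omega(\rho^d)$ in the concentric ball of radius $2\rho$. The $d$-simplexes have disjoint interiors, so only $O(1)$ assigned simplexes can do this. The intersection graph of any $v$ objects in $\mathbb R^d$ with this low-density property has a separator of size $O(v^{1-1/d})$ [HQ17]. The property passes to subfamilies. ∎

We write $L_k^{\rm down}=\partial_k^\top W_{k-1}\partial_k$ and $L_k^{\rm up}=\partial_{k+1}W_{k+1}\partial_{k+1}^\top$. Their images are orthogonal. The *Hodge decomposition* of a $k$-chain consists of its projections onto these two images and onto $\ker L_k$.

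## 3 Main Theorems

The constants $\delta,c,d$ and $\eta>0$ are fixed. All algorithms succeed with probability $1-O(1/n)$.

**Theorem 3.1.** *Let $0<\delta\le1/4$. Let $A\in\mathbb Z^{n\times n}$ have a $(\delta,c)$-separable graph, and let $b\in\mathbb Z^n$. Suppose we are given $B\ge\log n$ such that all entries of $A$ and $b$ are at most $2^B$, and all nonzero singular values of $A$ are at least $2^{-B}$. Then we can find $\tilde x$ with $\|\tilde x-A^\dagger b\|\le2^{-B}$ in*
$$O\big(n^{2-\delta^2/(1+\delta^2)+\eta}\,B^{1+\eta}\big)$$
*bit operations.*

**Theorem 3.2.** *Let $A$ be as in Theorem 3.1, but with no assumption on its singular values. Within the same bound, we can compute the rank of $A$ over $\mathbb Q$, or over $\mathbb F_p$ for any given prime $p\le2^B$.*

**Theorem 3.3.** *Let $d\ge4$ and $1\le k\le d$. Let $\mathcal K$ be a well-shaped complex in $\mathbb R^d$ with $n$ simplexes and positive integer weights. Let $b$ be an integer $k$-chain, and let $\Pi_k$ be the orthogonal projection onto the image of $L_k$. Suppose we are given $\epsilon>0$ and $B$ such that $2^B$ bounds $n$, $1/\epsilon$, $\kappa(L_k)$, the weights and the entries of $b$. In $O(n^{2-1/(d^2+1)+\eta}B^{1+\eta})$ bit operations, we can compute*

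1. *a vector $\tilde x$ with $\|L_k\tilde x-\Pi_kb\|\le\epsilon\|\Pi_kb\|$, and*
2. *the Hodge decomposition of $b$, with error at most $\epsilon\|b\|$ in each component.*

*With no assumption on $\kappa(L_k)$, all Betti numbers over $\mathbb Q$ or a fixed $\mathbb F_p$ can be computed in $O(n^{2-1/(d^2+1)+\eta})$ bit operations.*

**Theorem 3.4.** *Let $0<\delta<1/2$, and let $G$ be a graph with $v$ vertices and no separator of size at most $v^{1-\delta}$. There are an integer $N=\Omega(v^{1-2\delta}/\log^2v)$ and an advice string of $\widetilde O(v)$ bits, depending only on $G$, with the following property.*

*Let $Ax=b$ be a nonsingular integer system in which $A$ has at most $N$ nonzeros. Suppose that $v$, $\|A^{-1}\|$ and all entries are at most $2^B$. Given the advice, we can construct in $\widehat O(vB)$ bit operations a nonsingular integer system $\hat A\hat x=\hat b$ of order $v$ such that*

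1. *the graph of $\hat A$ is a subgraph of $G$ with $O(v)$ edges,*
2. *$\|\hat A^{-1}\|$ and all entries are at most $2^{O(B)}$, and*
3. *$A^{-1}b$ is a subvector of $\hat A^{-1}\hat b$.*

## 4 Algorithm Overview

Like the Incomplete Nested Dissection of [KPSZ18, DZ23], we divide the graph into small regions and eliminate their interiors. We do not precondition the Schur complement. Instead, we use the fact that it is a sum of small dense blocks.

An *$r$-division* of a graph is a family of vertex sets $V_i$, called *regions*, each of size at most $r$, such that every vertex and every edge lies within some region. Let $C$ be the set of vertices in more than one region, and let $F$ be the set of the remaining vertices. Write $C_i=V_i\cap C$ and $F_i=V_i\cap F$. The *boundary size* is $\sum_i|C_i|$.

**Lemma 4.1 (Finding a division).** *Let $0<\delta'<\delta$, and let $r$ exceed a suitable constant. For a $(\delta,c)$-separable graph on $n$ vertices, we can find an $r$-division with boundary size $O(nr^{-\delta'})$ and $\sum_i|V_i|\le2n$ in time $\widehat O(n)$.*

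Call a $D\times D$ matrix *$r$-blocked* if it is given as a sum of matrices, the $i$th supported on $J_i\times J_i$, where $|J_i|\le2r$ and $\sum_i|J_i|=O(D)$. Bounds on its entries also apply to the summands.

**Lemma 4.2 (Reduction to the boundary).** *Let $A,b,B$ be as in Theorem 3.1. Suppose we have a division from Lemma 4.1 with boundary size less than $D/2$, where $D\le n$. Using $\widehat O(nr^3B)$ bit operations, the task in Theorem 3.1 reduces to approximating $S^{-1}h$ within $2^{-B'}$. Here $B\le B'=O(B)$, the matrix $S\in\mathbb Z^{D\times D}$ is $r$-blocked, $\|S^{-1}\|\le1$, $h\in\mathbb Z^D$, and all entries are at most $2^{B'}$.*

This reduces the dimension to $D\approx nr^{-\delta}$, but $S$ can have $Dr$ nonzeros. A method that performs $D$ successive matrix-vector products then costs $D^2r$, which is worse than $n^2$. Our first observation is that almost all of the factor $r$ disappears when the products come in large batches.

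**Lemma 4.3 (Batched multiplication).** *Fix $t\ge1$, and let $s=\Theta(r^t)$ and $D\geq s$. Let $S$ be an $r$-blocked $D\times D$ integer matrix, and let $X\in\mathbb Z^{D\times s}$. If all entries have $O(B)$ bits, where $B\ge\log D$, then we can compute $SX$ in $\widehat O(Ds\,r^{\phi(t)}B)$ bit operations.*

We therefore need a solver that performs $O(D)$ matrix-vector products in batches. Over finite fields, the block Wiedemann algorithm does this [Cop94, Kal95]. Over the reals, the block Krylov method of [PV21] needs a precision that grows in proportion to the number of batches, which is too costly here. Kelner's solver [Kel26] works at low precision, but each of its products depends on the previous one. Our main technical lemma has both batches and low precision.

**Lemma 4.4 (Block lifting).** *Let $S\in\mathbb Z^{D\times D}$ and $h\in\mathbb Z^D$ have entries at most $2^B$, where $B\ge\log D$, and suppose $\|S^{-1}\|\le1$. Let $s=\lfloor D^{1/4}\rfloor$. With probability $1-O(D^{-3})$, we can approximate $S^{-1}h$ within $2^{-B}$ using*

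- *$O(D/s)$ products of $S$ with $D\times s$ matrices of $O(B)$-bit integers, and*
- *$\widehat O(D^2B)$ further bit operations.*

*Proof of Theorem 3.1.* Fix $t\ge1$ and $\delta'<\delta$, and let $r=\lceil n^{1/(4t+\delta')}\rceil$. Lemma 4.1 gives a division with boundary size $O(r^{4t})$. Choose $D=\Theta(r^{4t})$ larger than twice this size. Then $s=\lfloor D^{1/4}\rfloor=\Theta(r^t)$.

Apply Lemma 4.2, and then Lemma 4.4 with the products computed by Lemma 4.3. Since $nr^3\le r^{4t+4}=O(D^2)$, the total cost is
$$\widehat O\big(D^2r^{\phi(t)}B\big)=\widehat O\big(n^{(8t+\phi(t))/(4t+\delta')}B\big).\tag{1}$$
The exponent is below $2$ as soon as $\phi(t)<2\delta'$. By Theorem 2.1(2), this holds for large $t$.

For the explicit bound, take $t=1/(4\delta)\ge1$. Then $\phi(t)\le\delta$ by Theorem 2.1(3). As $\delta'\to\delta$, the exponent tends to at most
$$\frac{2/\delta+\delta}{1/\delta+\delta}=2-\frac{\delta^2}{1+\delta^2}.\qquad∎$$

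## 5 Reducing to the Boundary

*Proof of Lemma 4.1.* We follow Frederickson [Fre87]. Start with the whole vertex set, and split any set $X$ with $|X|=v>r$ as follows. Theorem 2.5 gives a separator $Y$ of the induced subgraph with $|Y|=O(v^{1-\delta}\log^3v)=O(v^{1-\delta'})$. We repeat it $O(\log n)$ times and keep the smallest valid answer, so that all calls succeed with probability $1-O(1/n)$.

Group the components of $X\setminus Y$ into two sets $X_1,X_2$, each of size at most $5v/6$. Recurse on $X_1\cup Y$ and $X_2\cup Y$. Each has size at most $0.9v$, and every edge within $X$ lies within one of them.

Let $n'=\sum_i|V_i|$ for the final sets. Then $n'-n$ is the total size of all separators. The final sets descending from $X$ contain at least $|X|$ vertex occurrences. So we can pay for the separator of $X$ by charging $O(|X|^{-\delta'})$ to each of these occurrences. The sizes of the ancestors of a final set exceed $r$ and grow geometrically, so each occurrence pays $O(r^{-\delta'})$ in total.

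Thus $n'-n=O(n'r^{-\delta'})$, which gives $n'\le2n$ and $n'-n=O(nr^{-\delta'})$. A vertex in $j\ge2$ regions contributes $j\le2(j-1)$ to the boundary size, so the boundary size is at most $2(n'-n)$. The recursion has $O(\log n)$ levels, each of total size at most $2n$, which gives the running time. ∎

*Proof of Lemma 4.2.* We first remove the singularity. Let $\mu=2^{4B}$, and consider the system $Hz=f$, where
$$H=\begin{pmatrix}I&\mu A\\-\mu A^\top&I\end{pmatrix},\qquad z=\begin{pmatrix}y\\x\end{pmatrix},\qquad f=\begin{pmatrix}\mu b\\0\end{pmatrix}.$$
Eliminating $y$ gives $x=(A^\top A+\mu^{-2}I)^{-1}A^\top b$. For a nonzero singular value $\sigma$, we have
$$\Big|\frac{\sigma}{\sigma^2+\mu^{-2}}-\frac1\sigma\Big|\le\mu^{-2}\sigma^{-3}.$$
Hence $\|x-A^\dagger b\|\le2^{-5B}\|b\|\le2^{-3B}$, and it suffices to approximate $z$.

Since $H-I$ is skew-symmetric, $u^\top Hu=\|u\|^2$ for all $u$. So $H$ and all its principal submatrices have inverses of norm at most $1$.

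Each vertex corresponds to two indices of $H$, and we extend $F,C,F_i,C_i$ to these indices. All neighbors of a vertex in $F_i$ lie in $V_i$. Therefore $H[F,F]$ is block diagonal, and
$$\Sigma:=\mathrm{Sc}[H]_C=H[C,C]-\sum_iH[C,F_i]\,H[F_i,F_i]^{-1}H[F_i,C].$$
The $i$th term of the sum is supported on $C_i\times C_i$. Each nonzero entry of $H[C,C]$ also lies in some $C_i\times C_i$. Thus $\Sigma$ is a sum of blocks of order at most $2r$, whose orders add up to less than $D$. Moreover, $\|\Sigma^{-1}\|=\|H^{-1}[C,C]\|\le1$, and
$$\Sigma z_C=g:=f_C-\sum_iH[C,F_i]H[F_i,F_i]^{-1}f_{F_i},\qquad z_F=H[F,F]^{-1}\big(f_F-H[F,C]z_C\big).$$

We compute the contribution of each region to $\Sigma$ and $g$ exactly, by fraction-free elimination. This takes $\widetilde O(|V_i|^4B)$ bit operations for region $i$, and $\widetilde O(nr^3B)$ in total. We multiply each contribution by $2^q$, for a parameter $q$, and round it to integers. Let $S$ and $h$ be the resulting sums.

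In what follows, the constants in $O(B)$ do not depend on $q$. The errors $\|2^{-q}S-\Sigma\|$ and $\|2^{-q}h-g\|$ are at most $2^{O(B)-q}$. For large enough $q$, this gives $\|(2^{-q}S)^{-1}\|\le2$, and hence $\|S^{-1}\|\le1$. Since $\|z\|\le\|f\|\le 2^{O(B)}$, we also have
$$S^{-1}h-z_C=(2^{-q}S)^{-1}\big((2^{-q}h-g)-(2^{-q}S-\Sigma)z_C\big),$$
which has norm at most $2^{O(B)-q}$.

Given an approximation of $S^{-1}h$ within $2^{-q}$, we recover $z_F$ region by region. This multiplies the error by at most $1+\|H\|\le2^{O(B)}$. So some $q=O(B)$ gives total error at most $2^{-B}$. Finally, pad $S$ with an identity block and $h$ with zeros to reach order $D$. ∎

*Proof of Lemma 4.3.* Pack the summands greedily into $O(D/r)$ groups, each with $\sum|J_i|\le4r$. The sum of a group is supported on a principal submatrix of order at most $4r$. We multiply this submatrix by the corresponding rows of $X$ in $\widehat O(r^{t+1+\phi(t)}B)=\widehat O(rs\,r^{\phi(t)}B)$ bit operations, and we add up the results. ∎

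## 6 Solver for the Schur Complement

In this section we prove Lemma 4.4.

We start from Kelner's perturbation [Kel26]. For a large power of two $R$, the matrix $M=RS+I$ is close to a multiple of $S$ and is the identity modulo $R$. Each step of Dixon's lifting [Dix82] then costs one multiplication by $S$. However, the coordinates of $M^{-1}h$ can be fractions with $\Theta(DB)$ bits, so recovering them takes $\Theta(D)$ steps.

Our idea is to perturb the right-hand side as well, so that the solution has short coordinates. We add $s-1$ random columns to $h$, forming a matrix $Z_0$. We then look for an integer vector $w$ such that $M^{-1}Z_0w$ is an *integer* vector and the first coordinate of $w$ dominates the others. We will show that such a $w$ exists with only $O(DB/s)$ bits per coordinate. Thus $O(D/s)$ lifting steps on the $s$ columns suffice.

We find $w$ by lattice reduction in dimension $3s$. This step adapts the way Regev [Reg25] recovers a lattice of relations from noisy samples of its dual. Block projections were previously combined with lifting in [EGG+06], for computing exact solutions.

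### 6.1 The Algorithm

Let $\alpha$ be the constant in Theorem 2.3. Set
$$R=2^{4B},\qquad K=2^{26B},\qquad T_0=6s\cdot2^{\lceil7BD/(s-1)\rceil},\qquad T=2\alpha^{3s}KT_0 .$$
Let $P$ be the least power of two with $P\ge2^{2B}sKT$. Let $Q=R^m$ be the least power of $R$ exceeding $\max\{24KT^2,\,4KP\}$. Since $s\le D/s$, we have $\log Q=O(DB/s)$ and $m=O(D/s)$.

> **Algorithm 1:** BlockLift$(S,h)$
>
> 1. Draw $z_2,\dots,z_s$ and $u_1,\dots,u_{2s}$ independently and uniformly from $\{0,\dots,2^{12B}-1\}^D$. Let $Z_0=(h,z_2,\dots,z_s)$ and $U=(u_1,\dots,u_{2s})$.
> 2. For $j=0,\dots,m-1$, let $X_j=Z_j\bmod R$, with entries in $[0,R)$, and let $Z_{j+1}=(Z_j-X_j)/R-SX_j$. Let $X=\sum_{j<m}R^jX_j$.
> 3. Apply Theorem 2.3 to the lattice $\Gamma=\{(w,a)\in\mathbb Z^s\times\mathbb Z^{2s}: a\equiv U^\top Xw \pmod Q\}$. Let $(w_1,a_1),\dots,(w_s,a_s)$ be the first $s$ vectors of the reduced basis.
> 4. Write $Pe_1=\sum_ic_iw_i$ with rational $c_i$, where $e_1$ is the first unit vector. Let $w=\sum_i\lfloor c_i\rceil w_i$, where $\lfloor\cdot\rceil$ rounds to a nearest integer.
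> 5. Let $y=Xw\bmod Q$, with entries in $(-Q/2,Q/2]$. Return $Ry/P$, rounded with error at most $2^{-B-1}$.

Let $M=RS+I$ and $\Delta=|\det M|$. We record some bounds.

- Since $\|S^{-1}\|\le1$, we have $\|M^{-1}\|\le1/(R-1)\le1$.
- The number $\Delta$ is odd, because $M\equiv I\pmod 2$. By Hadamard's inequality, $\Delta\le2^{7BD}$.
- We have $\|Z_0\|,\|U\|\le2^{13B}$. Hence $Z_0$, $M^{-1}Z_0$ and $\Phi:=U^\top M^{-1}Z_0$ all have norm at most $K$.
- By induction, the entries of every $Z_j$ are at most $2^{12B}$.

Line 2 gives $RZ_{j+1}=Z_j-MX_j$. Telescoping yields
$$X=M^{-1}Z_0-Q\,M^{-1}Z_m.\tag{2}$$

Consider the finite abelian group $\mathbb G=\mathbb Z^D/M\mathbb Z^D$, of order $\Delta$, and the *relation lattice*
$$\Lambda=\{w\in\mathbb Z^s: M^{-1}Z_0w\in\mathbb Z^D\}=\{w\in\mathbb Z^s:Z_0w=0\text{ in }\mathbb G\}.$$
It has full rank, since it contains $\Delta\mathbb Z^s$. By (2), $Z_0w=QZ_mw$ in $\mathbb G$. Since $Q$ is coprime to $\Delta$, for $w\in\mathbb Z^s$ we have
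$$w\in\Lambda\iff M^{-1}Z_mw\in\mathbb Z^D.\tag{3}$$

### 6.2 The Relation Lattice

Each $u\in\mathbb Z^D$ defines a character $\chi_u:\mathbb G\to\mathbb R/\mathbb Z$ by $\chi_u(z)=u^\top M^{-1}z\bmod1$. The map $u\mapsto\chi_u$ has kernel $M^\top\mathbb Z^D$, which has index $\Delta$. It therefore identifies $\mathbb Z^D/M^\top\mathbb Z^D$ with the group of all $\Delta$ characters.

We first show that short random vectors are nearly uniform in these exponentially large groups.

**Claim 6.1.** *Let $z$ be uniform in $\{0,\dots,2^{12B}-1\}^D$. Its class modulo $M\mathbb Z^D$ is within total variation distance $D^{-4}$ of uniform. The same holds modulo $M^\top\mathbb Z^D$.*

*Proof.* The integer points of $M[0,1)^D$ form a system of coset representatives. Each has $\ell_1$-norm at most $\sum_{i,j}|M[i,j]|\le2^{8B}$. Let $p$ be a uniformly random representative, independent of $z$. Then the class of $z+p$ is exactly uniform. For each fixed $p$, the total variation distance between $z$ and $z+p$ is at most $\|p\|_1/2^{12B}\le2^{-4B}\le D^{-4}$. The same proof applies to $M^\top$. ∎

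We will use the following observation twice. If $\theta$ is uniform in $\frac1o\mathbb Z/\mathbb Z$ and $1/o\le\rho$, then
$$\Pr[\theta\text{ is within }\rho\text{ of an integer}]\le2\rho+1/o\le3\rho.\tag{4}$$

**Claim 6.2 (Short relations exist).** *With probability $1-O(D^{-3})$, we have $\lambda_s(\Lambda)\le T_0$.*

*Proof.* The lattice $\Lambda$ depends only on the classes of $z_2,\dots,z_s$ in $\mathbb G$. By Claim 6.1, we may take these classes to be uniform, at a cost of $sD^{-4}$ in probability.

The dual lattice $\Lambda^*$ is generated by $\mathbb Z^s$ and the rows of $M^{-1}Z_0$. So every $\xi\in\Lambda^*$ satisfies
$$\xi\equiv\big(\chi(h),\chi(z_2),\dots,\chi(z_s)\big)\pmod{\mathbb Z^s}$$
for some character $\chi$. Let $\rho=\Delta^{-1/(s-1)}/6$, and suppose that $0<\|\xi\|_\infty<\rho$. If $\chi$ has order $o$, then all coordinates of $\xi$ are multiples of $1/o$. Hence $1/o<\rho$.

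For a fixed character of such an order, the values $\chi(z_2),\dots,\chi(z_s)$ are independent and uniform in $\frac1o\mathbb Z/\mathbb Z$. By (4) and a union bound over the characters, such a $\xi$ exists with probability at most $\Delta(3\rho)^{s-1}=2^{1-s}$. Otherwise $\lambda_1(\Lambda^*)\ge\rho$, and Theorem 2.2 gives $\lambda_s(\Lambda)\le s/\rho\le T_0$. ∎

**Claim 6.3 (There are no false relations).** *Fix $Z_0$, and let $\rho=1/(12T)$. With probability $1-O(D^{-3})$ over $U$, the following holds. If $w\in\mathbb Z^s$ has $\|w\|\le T$, and every coordinate of $U^\top M^{-1}Z_mw$ is within $\rho$ of an integer, then $w\in\Lambda$.*

*Proof.* The matrix $Z_m$ does not depend on $U$. By Claim 6.1, we may take $\chi_{u_1},\dots,\chi_{u_{2s}}$ to be independent uniform characters, at a cost of $2sD^{-4}$.

Let $w\notin\Lambda$. By (3), the element $g=Z_mw$ of $\mathbb G$ has some order $o\ge2$. Modulo $1$, the coordinates in question are the values $\chi_{u_i}(g)$. These are independent and uniform in $\frac1o\mathbb Z/\mathbb Z$.

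Suppose first that $1/o\le\rho$. By (4), the vector $w$ passes the test with probability at most $(3\rho)^{2s}=(4T)^{-2s}$. There are at most $(3T)^s$ vectors $w$, so this case contributes at most $2^{-s}$.

Suppose next that $1/o>\rho$. Then $w$ passes only if $\chi_{u_i}(g)=0$ for all $i$. This event depends only on $g$ and has probability $o^{-2s}$. The element $g$ lies in the subgroup generated by the $s$ columns of $Z_m$. That subgroup is a product of at most $s$ cyclic groups, so it has at most $o^s$ elements of order $o$. This case contributes at most $\sum_{o\ge2}o^{-s}=O(2^{-s})$. ∎

Neither claim needs any assumption on the invariant factors of $M$.

### 6.3 Proof of Lemma 4.4

Assume the conclusions of Claims 6.2 and 6.3.

**Line 3 finds $s$ independent relations.** By (2),
$$U^\top Xw=\Phi w-Q\,U^\top M^{-1}Z_mw.\tag{5}$$
If $w\in\Lambda$, then $\Phi w$ and $U^\top M^{-1}Z_mw$ are integer vectors, the latter by (3). So $(w,\Phi w)\in\Gamma$, and its length is at most $2K\|w\|$. Claim 6.2 therefore gives $\lambda_s(\Gamma)\le2KT_0$. By Theorem 2.3, each $(w_i,a_i)$ has length at most $T$.

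Write $a_i=U^\top Xw_i-Qn_i$ with $n_i\in\mathbb Z^{2s}$. By (5),
$$U^\top M^{-1}Z_mw_i+n_i=\frac{\Phi w_i-a_i}{Q},\qquad\Big\|\frac{\Phi w_i-a_i}Q\Big\|\le\frac{2KT}{Q}<\frac1{12T}.$$
Claim 6.3 implies $w_i\in\Lambda$. The left-hand side of the equation is then an integer vector of length less than $1$, so it is zero. Thus $a_i=\Phi w_i$. The vectors $(w_i,\Phi w_i)$ belong to a basis, so $w_1,\dots,w_s$ are linearly independent.

**The output is accurate.** Line 4 is now well defined. It produces $w\in\Lambda$ with $\|w-Pe_1\|\le sT/2$. The vector $y^*=M^{-1}Z_0w$ is integral, and $\|y^*\|\le2KP<Q/2$. By (2) and (3), $y^*\equiv Xw\pmod Q$. Hence line 5 computes $y=y^*$.

For $x=Ry/P$, we get
$$(S+I/R)\,x=\frac{Z_0w}{P}=h+e,\qquad\text{where }\ \|e\|\le\frac{KsT}{2P}\le2^{-2B}.$$
It follows that $x-S^{-1}h=(S+I/R)^{-1}(e-S^{-1}h/R)$. Using $\|(S+I/R)^{-1}\|\le2$ and $\|h\|\le2^{2B}$, we obtain
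$$\|x-S^{-1}h\|\le2\,(2^{-2B}+2^{-2B})\le2^{-B-1}.$$
The final rounding adds at most $2^{-B-1}$.

**Running time.** Let $\ell=\log Q=O(DB/s)$.

- Line 2 performs $m=O(D/s)$ products with $S$, and $O(mDsB)=O(D^2B)$ other bit operations.
- To form $U^\top X$, we multiply the $2s\times D$ matrix $U^\top$ by the $D\times O(D)$ matrix $(X_0,\dots,X_{m-1})$, and then shift and add. By Theorem 2.1(1), this costs $\widehat O(D^2B)$.
- The lattice $\Gamma$ has the basis $\begin{pmatrix}I&0\\U^\top X\bmod Q&QI\end{pmatrix}$. Reducing it costs $\widehat O(s^5\ell)=\widehat O(s^4DB)=\widehat O(D^2B)$.
- Line 4 costs $\widetilde O(s^4\ell)$ by fraction-free elimination.
- Line 5 multiplies $Ds$ pairs of $O(\ell)$-bit integers, which costs $\widetilde O(D^2B)$. ∎

## 7 Computing the Rank

*Proof of Theorem 3.2.* A nonzero minor of $A$ has at most $2nB$ prime factors. So the rank over $\mathbb Q$ equals the rank modulo a random prime $p\le(nB)^4$, with probability $1-O(1/n)$. It remains to treat $\mathbb F_p$, where $p\le 2^{O(B)}$.

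We work in the smallest extension $\mathbb F$ of $\mathbb F_p$ with $|\mathbb F|\ge n^5$, which has degree $O(\log n)$. A matrix product over $\mathbb F$ reduces to $O(\log^2n)$ integer matrix products of the same shape with $O(B)$-bit entries. So Lemma 4.3 and Theorem 2.1 apply. Choose the division and the parameters $r,D,s$ as in the proof of Theorem 3.1.

**Eliminating the interiors.** In each region, choose a nonsingular submatrix of $A[F_i,F_i]$ of maximum order $\rho_i$, and eliminate it. This changes only entries in $V_i\times V_i$, and it turns the rest of $A[F_i,F_i]$ into zero. The remaining rows indexed by $F_i$ are now supported on the columns $C_i$. We keep a basis of them, which has at most $|C_i|$ rows, and delete the others. We do the same for the columns.

These steps use $O(nr^2)$ field operations. After padding with zero rows and columns, they leave a singular $r$-blocked matrix $S$ of order $D$ with
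$$\operatorname{rank}A=\sum_i\rho_i+\operatorname{rank}S.$$

**The rank of $S$.** Let $\rho=\operatorname{rank}S$. We use the block Wiedemann method, following [Kal95]. Let $\hat S=T_1ST_2E$, where $T_1$ and $T_2$ are random unit upper and unit lower triangular Toeplitz matrices, and $E$ is a random diagonal matrix. Kaltofen and Saunders [KS91] show that, with probability $1-O(D^2/|\mathbb F|)$, the matrix $\hat S$ has rank $\rho$ and its minimal polynomial has degree $\rho+1$.

In that case, the restriction of $\hat S$ to its $\rho$-dimensional image has a minimal polynomial of degree $\rho$. So this restriction and its transpose both have cyclic vectors. Hence there are vectors $u,z$ such that the Hankel matrix $(u^\top\hat S^{i+j+1}z)_{0\le i,j<D'}$ has rank $\rho$ for every $D'\ge D$.

Let $m=\lceil D/s\rceil$. For $U,Z\in\mathbb F^{D\times s}$, consider the block Hankel matrix
$$\mathcal H(U,Z)=\big(U^\top\hat S^{\,i+j+1}Z\big)_{0\le i,j<m}.$$
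It factors through $\hat S$, so its rank is at most $\rho$. Suppose the columns of $Z$ are $\hat S^{jm}z$ and those of $U$ are $(\hat S^\top)^{jm}u$, for $0\le j<s$. Then $\mathcal H(U,Z)$ is a row and column permutation of the Hankel matrix above with $D'=sm$, so its rank is $\rho$. By the Schwartz–Zippel lemma, its rank is also $\rho$ for random $U,Z$, with probability $1-O(D/|\mathbb F|)$.

Computing $\hat SZ,\dots,\hat S^{2m-1}Z$ takes $O(D/s)$ batched products with $S$, and $\widetilde O(D^2)$ field operations for the Toeplitz and diagonal factors. Multiplying all these blocks by $U^\top$ at once costs $\widehat O(D^2B)$ bit operations by Theorem 2.1(1). After permuting rows and columns, $\mathcal H(U,Z)$ is an $s\times s$ array of Toeplitz blocks, so it has displacement rank $O(s)$. The rank of such a matrix can be computed in $\widetilde O(s^2D)$ field operations [Kal94]. The total cost is again given by (1). ∎

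## 8 Proof of Theorem 3.3

Regard $L_k$, $L_k^{\rm up}$, $L_k^{\rm down}$ and the boundary operators as $n\times n$ matrices indexed by all simplexes of $\mathcal K$. For $k\ge1$, their nonzero entries occur only between simplexes that intersect. Their graphs are therefore subgraphs of $G_{\mathcal K}$. By Lemma 2.6, we can take $\delta=1/d$, for which $\delta^2/(1+\delta^2)=1/(d^2+1)$.

If $L_kb=0$, then $b$ is harmonic, and we return $\tilde x=0$. Otherwise $L_k$ is a nonzero integer matrix, so $\|L_k\|\ge1$ and its nonzero eigenvalues are at least $1/\kappa(L_k)\ge2^{-B}$. Since $L_kb$ is a nonzero integer vector, we also have
$$\|\Pi_kb\|\ge\frac{\|L_kb\|}{\|L_k\|}\ge2^{-O(B)}.$$
Apply Theorem 3.1 with $B$ replaced by a large constant multiple of $B$. The result satisfies
$$\|L_k\tilde x-\Pi_kb\|\le\|L_k\|\,\|\tilde x-L_k^\dagger b\|\le\epsilon\|\Pi_kb\|.$$

The nonzero eigenvalues of $L_k^{\rm up}$ and $L_k^{\rm down}$ are eigenvalues of $L_k$. So the same argument approximates $L_k^{\rm up}(L_k^{\rm up})^\dagger b$ and $L_k^{\rm down}(L_k^{\rm down})^\dagger b$ within $\epsilon\|b\|/2$. These are two of the Hodge components, and subtracting them from $b$ gives the third.

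Finally, the $k$th Betti number is the number of $k$-simplexes minus $\operatorname{rank}\partial_k+\operatorname{rank}\partial_{k+1}$. We compute these ranks by Theorem 3.2 with $B=O(\log n)$. ∎

## 9 Graphs without Sublinear Separators

We prove Theorem 3.4 by finding a routing network inside $G$. The following lemma is the argument of Plotkin, Rao, and Smith [PRS94], in the form for sparse minors due to Krivelevich and Nenadov (see [Kri19]). We include a proof with the parameters we need.

**Lemma 9.1.** *Let $J$ be a graph with $n_J$ vertices and maximum degree $3$, and let $\ell\ge1$. Every graph $G$ with $v$ vertices either contains a subdivision of $J$ or has a separator of size $O(v/\ell+n_J\ell\log v)$.*

*Proof.* Since $J$ has maximum degree $3$, it suffices to find $J$ as a minor. We may assume that $v/\ell+n_J\ell\log v$ is at most a small constant times $v$, as otherwise the second alternative is trivial.

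We maintain a partition of the vertices of $G$ into sets $X,Y,U$ and the branch sets of a minor model of an induced subgraph of $J$. The invariants are that no edge joins $Y$ to $U$, that $|X|\le|Y|/\ell$, and that each branch set has $O(\ell\log v)$ vertices. Initially, $U$ contains all vertices.

Let $\varrho=\lceil\ell\log v\rceil+1$. While $|Y|<v/6$ and some vertex $x$ of $J$ has no branch set, we perform one of the following steps. Our assumption ensures that $U$ is nonempty.

1. If the branch set of a neighbor of $x$ has no edge to $U$, move that branch set into $Y$.
2. Otherwise, for each neighbor of $x$ that has a branch set, choose a vertex of $U$ adjacent to that set. If there is no such neighbor, choose any vertex of $U$. If the chosen vertices are pairwise within distance $2\varrho$ in $G[U]$, join them by shortest paths to form a branch set for $x$.
3. Otherwise, two chosen vertices have disjoint balls of radius $\varrho$ in $G[U]$, and one of these balls has at most $v/2$ vertices. Since $(1+1/\ell)^\varrho>v$, some concentric ball of radius less than $\varrho$ has a next layer of at most $1/\ell$ times its own size. Move that ball into $Y$ and the layer into $X$.

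Each step preserves the invariants and either enlarges $Y$ or shrinks $U$, so the process ends. If it ends without finding $J$, then $v/6\le|Y|\le2v/3$. Removing $X$ and the branch sets then separates $Y$ from $U$, and both have at most $5v/6$ vertices. ∎

*Proof of Theorem 3.4.* **A network for $A$.** Let $A'=I-A$, which has at most $2N$ nonzeros. We build a weighted digraph with $O(N)$ nodes, each of total degree at most $3$.

For each index $j$, create a *terminal* $x_j$. Add a directed path leaving $x_j$, with one node for each nonzero in column $j$ of $A'$. Add a directed path entering $x_j$, with one node for each nonzero in row $j$. The arcs of these paths have weight $1$. For each nonzero $A'[i,j]$, add an arc of that weight from its node on the path leaving $x_j$ to its node on the path entering $x_i$.

Now take any subdivision of this digraph, giving the additional arcs weight $1$, and add isolated nodes until there are $v$ nodes. Let $E[u,u']$ be the weight of the arc from $u'$ to $u$, and let $\hat A=I-E$. Let $\hat b$ equal $b$ on the terminals and zero elsewhere.

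Let $F$ be the set of non-terminals. The arcs within $F$ form an acyclic digraph with at most one directed path between any two nodes. The product of the weights along such a path is $1$ or an entry of $A'$. Hence $\hat A[F,F]$ is nonsingular, and its inverse has entries at most $2^B+1$.

The Schur complement of $\hat A$ onto the terminals is $I-A'=A$. So $\hat A$ is nonsingular, and $\hat A^{-1}\hat b$ equals $A^{-1}b$ on the terminals. The block inversion formula gives $\|\hat A^{-1}\|\le2^{O(B)}$.

**Embedding the network.** A Beneš network with $O(N)$ inputs and outputs has $O(N\log N)$ vertices, of in-degree and out-degree at most $2$. Any matching of inputs to outputs can be routed along vertex-disjoint paths, which can be found in $\widetilde O(N)$ time [Lei92]. Split each vertex into an in-copy and an out-copy joined by an edge. Add $O(N)$ *hubs*, each adjacent to three new *ports*, and join the $p$th port to the $p$th input and the $p$th output. The resulting undirected graph $J$ has maximum degree $3$ and depends only on $N$.

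Map the nodes of the network for $A$ to distinct hubs, and the ends of its arcs to distinct ports of the corresponding hubs. Route each arc from the input at its tail port to the output at its head port. This gives a subdivision of the network inside $J$.

Apply Lemma 9.1 with $\ell$ a large constant times $v^\delta$, and with $N$ a small constant times $v^{1-2\delta}/\log^2v$. The second alternative would give a separator of size at most $v^{1-\delta}$. So $G$ contains a subdivision of $J$, which is our advice. Composing the two embeddings places a subdivision of the network inside $G$, as required. ∎

*Proof of Theorem 1.3.* Suppose that polynomially bounded systems with $m$ nonzeros and pattern in $\mathcal G$ can be solved in time $O(m^{2-\gamma})$, where $0<\gamma<1$. Choose $\delta>0$ with $(2-\gamma)/(1-2\delta)<2-\gamma/2$. Since $\mathcal G$ is subgraph-closed and not $\delta$-separable, it contains arbitrarily large graphs that satisfy the hypothesis of Theorem 3.4. For each corresponding $N$, we solve every polynomially bounded nonsingular system with at most $N$ nonzeros in time $O(v^{2-\gamma})=O(N^{2-\gamma/2})$, given the advice. ∎

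The same argument limits how far Theorem 3.1 can be improved. The $d$-dimensional grid is $(1/d)$-separable, and all its separators have size $\Omega(v^{1-1/d})$. For $d\ge5$, a solver with exponent below $2-4/d$ for all matrices on this grid would therefore break the quadratic barrier for general sparse systems. We leave open whether the best possible saving has order $\delta^2$, order $\delta$, or lies in between.
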